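\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Maximal complexness of resonance states in a chaotic cavity with lossy walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the high-frequency limit of the distribution of the complexness parameter in a 2D chaotic cavity with Ohmic walls directly from the Helmholtz equation, with no random matrix hypothesis and no expansion in the losses. For every ergodic cavity, every wall impedance, and all but countably many lengths of the absorbing wall, we prove that the complexness parameter of almost all resonance states tends to its largest possible value, one. Equivalently, their phase rigidity vanishes and their Petermann factor diverges. In the stadium with a continuous loss profile we obtain a rate, and the conclusion persists when the dimensionless impedance $\varepsilon$ tends to zero with the wavenumber $k$, provided that $\varepsilon^2\ln k\ln\ln k\to\infty$.
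\end{abstract}
\maketitle

A microwave resonator, a reverberant room and a vibrating plate all lose energy at their boundaries. The losses give each mode a width. They also change its shape, since a standing wave cannot carry energy towards an absorber and must acquire a travelling component. When the rays are chaotic, both effects are usually described by replacing the wave operator with a non-Hermitian random matrix coupled to $M$ channels (see \cite{FS26} for a review). It is natural to ask which conclusions of this model can be established for the wave equation itself.

The travelling component of a resonance state $\psi_n$ is measured by the complexness parameter $q_n^2$ of Lobkis and Weaver \cite{LW}. If the phase of $\psi_n$ is fixed by $\int\psi_n^2\ge0$, then
\begin{equation}\label{q}
q_n^2=\frac{\int(\mathrm{Im}\,\psi_n)^2}{\int(\mathrm{Re}\,\psi_n)^2}=\frac{1-\rho_n}{1+\rho_n}\,,\qquad
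\rho_n=\frac{|\int\psi_n^2|}{\int|\psi_n|^2}\,.
\end{equation}
Here $\rho_n$ is the phase rigidity. In a reciprocal system $K_n=\rho_n^{-2}$ is the Petermann factor, \textit{i.e.} the squared condition number of the eigenvalue.

The complexness was measured in a microwave cavity by Barth\'elemy \textit{et al.} \cite{BLM} and then related to inhomogeneous losses within the random matrix model \cite{SLM}. Its distribution at weak coupling was obtained in \cite{PSLM}. Poli, Legrand and Mortessagne \cite{PLM} verified that distribution numerically in a chaotic cavity with an Ohmic wall of length $l_{abs}$, taking $M=kl_{abs}/\pi$. Beyond weak coupling, random matrix theory provides the mean Petermann factor for broken time-reversal symmetry \cite{SFPB}, its distribution for one channel \cite{FO}, and its distribution for Gaussian complex symmetric matrices \cite{AFS}. For deterministic systems, there are theorems on the concentration of the decay rates \cite{Sj,An,NS}. It is also known that semiclassical limits of resonance states are conditionally invariant measures \cite{KNPS,NR,NS}, whose structure has been explored by heuristic and numerical means \cite{CABK,KLS}. We know of no earlier theorem giving the complexness or the Petermann factor of typical states in a chaotic cavity with partially absorbing walls.

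This letter proves such a theorem for the boundary condition of \cite{PLM}. We first describe the cavity and state the results. We then reduce the wave problem to a property of the losses along rays, and finally establish that property.

The cavity $\Omega$ is a bounded Lipschitz domain of the plane. Its boundary consists of finitely many closed $C^\infty$ arcs, each either straight or of nowhere vanishing curvature, whose end points we call vertices. With $h=1/k$ and $\nu$ the outward normal, the resonance states solve
\begin{equation}\label{helm}
-\nabla^2\psi=\cE\psi\ \text{ in }\Omega\,,\qquad
\psi+i\zeta h\,\partial_\nu\psi=0\ \text{ on }\partial\Omega\,,\qquad \zeta(s)=(1-i)\,\varepsilon\,a(s)\,.
\end{equation}
The fixed profile $a\not\equiv0$ is smooth on each closed arc, and either vanishes on that arc or is positive in its interior. A wall of conductivity $\sigma_c$ has $\varepsilon=k/\sqrt{2\mu_0\sigma_c\omega}$, and in \cite{PLM} $a$ equals 1 on the absorbing length and 0 elsewhere. Letting $k\to\infty$ at fixed $\varepsilon$ amounts to enlarging the cavity at fixed frequency and wall material. The weak coupling regime of \cite{PSLM,PLM}, which for small $\varepsilon$ is $\varepsilon^2M\ll1$, is thus eventually left, however good the conductor. We allow $\varepsilon>0$ to depend on $k$, but always keep it bounded.

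Problem (\ref{helm}) defines the operator $\cH$ of the closed sectorial form
\begin{equation}\label{form}
\int_\Omega|\nabla u|^2+(1-i)\frac{k}{2\varepsilon}\int_{a>0}\frac{|u|^2}{a}\,ds\,,
\end{equation}
taken on those $u\in H^1(\Omega)$ that make it finite and vanish on the lossless arcs. We write $\cH_0$ for the Dirichlet Laplacian. As with any effective Hamiltonian, the coupling is frozen over a narrow spectral window. We take the window
\begin{equation}\label{win}
|\cE-k^2|\le wk^2\,,\qquad w=(\ln k)^{-2}\,,
\end{equation}
and show below that it contains
\begin{equation}\label{weyl}
N_k=\frac{|\Omega|}{2\pi}\,wk^2\,[1+o(1)]
\end{equation}
eigenvalues, counted with algebraic multiplicity. The operator $\cH$ is symmetric for the bilinear product $(f,g)=\int_\Omega fg$, so that $(\psi_n,\psi_{n'})=0$ when $\cE_n\ne\cE_{n'}$. In a degenerate eigenspace we take any basis with the same property. If a Jordan block leaves fewer eigenfunctions than eigenvalues, the missing states are assigned $\rho=0$, the usual value at an exceptional point. ``Almost all states'' will mean all but $o(N_k)$ of those in the window.

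Let $\varphi_t$ be the billiard flow at unit speed and $\PP$ the normalized Liouville measure. The mean number of collisions per unit time at position $s$ and incidence $\theta$ is $\cos\theta\,ds\,d\theta/(2\pi|\Omega|)$. A plane wave of normal wavenumber $kc$ is reflected with amplitude $-r$, where
\begin{equation}\label{refl}
r=\frac{1-\zeta c}{1+\zeta c}\,,\qquad
\ell=-\ln|r|^2=\ln\frac{1+2y+2y^2}{1-2y+2y^2}\,,\qquad y=\varepsilon ac\,.
\end{equation}
The loss $\ell$ is nonnegative and bounded. Let $A_t$ be the sum of $\ell$, with $c=\cos\theta$, over the collisions between the times $0$ and $t$, counted negatively if $t<0$. Let $\bar\gamma$ be the mean of $A_1$. The fluctuating part $S_t=A_t-\bar\gamma t$ obeys $S_{t+t'}=S_t+S_{t'}\circ\varphi_t$. It is called a coboundary if there is a measurable function $G$ such that, for each $t$,
\begin{equation}\label{cob}
S_t=G\circ\varphi_t-G\quad\text{almost everywhere.}
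\end{equation}
In that degenerate case the fluctuations of the loss do not grow with time. Our results are the following.

(A) \textit{Suppose that the flow is ergodic, that $\varepsilon$ is fixed, and that $S_t$ is not a coboundary. Then there is $\eta_k\to0$ such that almost all states have $\rho_n\le\eta_k$. Hence the distribution of $q_n^2$ converges to $\delta(q^2-1)$, and $K_n\to\infty$ for almost all states.}

(B) \textit{Let $a$ equal 1 on a length $l_{abs}$ of wall, measured from a fixed point, and 0 elsewhere. In any ergodic cavity and for any $\varepsilon>0$, the hypothesis of} (A) \textit{holds for all but countably many values of $l_{abs}$.}

(C) \textit{Let $\Omega$ be a stadium. Suppose either that $a$ is continuous and vanishes on the straight walls, or that $a\equiv1$ and $\varepsilon(k)\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on the aspect ratio. Then almost all states satisfy}
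\begin{equation}\label{rate}
1-q_n^2\le2e^{-R_k}\,,\qquad K_n\ge e^{2R_k}\,,
\end{equation}
\textit{for any sequence $R_k\to\infty$ with $R_k=o\big(\varepsilon\sqrt{\ln k\,\ln\ln k}\,\big)$.}

Statement (C) also holds in the quarter stadium with lossless symmetry walls, since its proof uses the dynamics only through $A_t$, which is unchanged by unfolding. Some dynamical hypothesis is needed in (A). In a rectangle of length $L$ with one lossy end, the modes factorize and the longitudinal wavenumber solves $\tan(k_xL)=-(1+i)\varepsilon k_x/k$. For small $\varepsilon$ every state in the window then has $q_n=O(\varepsilon)$, however large $M$ is.

Both (A) and (C) rest on the following criterion. For each $k$, let $\cT\subset[-T,T]$ be a set of $m\le\ln k$ nonzero times, with $1\le T=o(\ln k)$, and let $R\ge0$. Suppose that $[0,\infty)$ is covered by at most three intervals $I$, each of which satisfies
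\begin{equation}\label{crit}
\PP\big(\text{there is }t\in\cT\text{ such that }A_t-\gamma t\ge R\text{ for all }\gamma\in I\big)\longrightarrow1\,.
\end{equation}
\textit{Then there is a single subspace $\cV\subset L^2(\Omega)$ such that every normalized resonance state in the window obeys}
\begin{equation}\label{coll}
\dist(\psi,\cV)^2\le\eta\equiv C\,(me^{-R}+h^{1/20})\,,\qquad \dim\cV=o(wk^2)\,.
\end{equation}
Here and below, $C$ and $c_0$ denote positive constants independent of $k$.

Let us first see why (\ref{coll}) controls the rigidity. Doubling its dimension if necessary, we may take $\cV$ invariant under complex conjugation. Its orthogonal projector $\Pi$ then satisfies $(\Pi f,(1-\Pi)g)=0$. Suppose that $n$ normalized states have $\rho\ge2\eta$. Their matrix $(\psi_i,\psi_j)$ is diagonal, with all singular values at least $2\eta$. It is the sum of the matrix $(\Pi\psi_i,\Pi\psi_j)$, of rank at most $\dim\cV$, and of the matrix $((1-\Pi)\psi_i,(1-\Pi)\psi_j)$, of trace norm at most $n\eta$. The latter must have at least $n-\dim\cV$ singular values of size $2\eta$ or more. Thus $2\eta(n-\dim\cV)\le n\eta$, that is,
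\begin{equation}\label{count}
\#\{j:\rho_j\ge2\eta\}\le2\dim\cV=o(wk^2)\,.
\end{equation}

To compare this with the total number of resonances, we prove (\ref{weyl}). Put $\cR=(1+h^2\cH)^{-1}$ and $\cR_0=(1+h^2\cH_0)^{-1}$, and let $\|\cdot\|_p$ be the Schatten norms. Give $H^1(\Omega)$ the squared norm $\|u\|^2+h^2\|\nabla u\|^2$, and let $J$ be its embedding in $L^2$. Since the real part of (\ref{form}) is at least $\|\nabla u\|^2$, both resolvents have the form $J\mathcal{C}J^*$ with $\|\mathcal{C}\|\le1$. We extend $H^1$ functions to the plane and use the inequality $\|f(x)g(-i\nabla)\|_4\le C\|f\|_{L^4}\|g\|_{L^4}$ \cite{Simon} with $g(p)=(1+h^2p^2)^{-1/2}$. This gives $\|1_DJ\|_4^4\le C|D|h^{-2}$ for every $D\subset\Omega$.

Now let $D$ be the layer of thickness $h$ along the wall, and $\chi=\min(1,\dist(x,\partial\Omega)/h)$. Any $u$ in the range of $\cR-\cR_0$ solves $(1-h^2\nabla^2)u=0$. Testing this equation with $\chi^2\bar u$ gives $h^2\|\nabla(\chi u)\|^2+\|\chi u\|^2=h^2\|u\nabla\chi\|^2$, whence $\|u\|^2\le2\|1_Du\|^2$. Therefore
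\begin{equation}
\|\cR-\cR_0\|_2^2\le8\,\|1_DJ\|_4^2\,\|J\|_4^2\le Ch^{-3/2}\,.
\end{equation}
By Kahan's theorem \cite{Kahan}, the eigenvalues of a Hermitian matrix and those of an arbitrary matrix can be paired so that the sum of the squared distances is at most twice the squared Hilbert--Schmidt distance between the matrices. Apply it to the compressions of $\cR_0$ and $\cR$ to the lowest Dirichlet modes, which converge in norm. At most $Ch^{-7/4}$ eigenvalues then move by more than $h^{1/8}$. Since $h^{1/8}\ll w$, Eq.~(\ref{weyl}) follows from the Dirichlet counting law $|\Omega|\cE/4\pi+O(\sqrt{\cE}\ln\cE)$ \cite{Courant}.

We turn to the proof of (\ref{coll}). For $z=(x,\xi)\in\mathbb{R}^4$, define
\begin{equation}
g_z(x')=(\pi h)^{-1/2}e^{i\xi\cdot(x'-x)/h-|x'-x|^2/2h}\,,\qquad \cB f(z)=\frac{(f,g_z)}{2\pi h}\,.
\end{equation}
The map $\cB$ is an isometry from $L^2(\Omega)$ into $L^2(\mathbb{R}^4)$. We call shell the set $\{x\in\Omega,\ ||\xi|^2-1|\le2w\}$, of volume $4\pi w|\Omega|$. The idea, a quantitative form of conditional invariance \cite{KNPS,NR,NS}, is that $|\cB\psi|^2$ is multiplied by $e^{\gamma t-A_t}$ between the two ends of a ray, where $\gamma=-h\,\mathrm{Im}\,\cE$. By (\ref{crit}), it must then be small on most of the shell.

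We begin by discarding the rays that are prone to diffraction. Call a line bad if it passes within $w$ of a vertex, or within $w$ of a boundary point whose tangent makes an angle less than $w$ with it. Covering the wall by $O(1/w)$ pieces of length $w$, each of which accounts for a measure $O(w^2)$ of nearly tangent lines, shows that the bad lines have measure $O(w)$. Along a good line, the signed distance to the wall has a derivative of modulus at least $w/2$ whenever that distance is below $c_0w$. So the crossings of a good line with the wall are at least $c_0w$ apart, and a point $x$ of the line at distance $d$ from the nearest crossing satisfies
\begin{equation}\label{sep}
\dist(x,\partial\Omega)\ge c_0w\min(1,d)\,.
\end{equation}

Follow the ray issued from a point $z$ of the shell at speed $|\xi|$. Let $r(t',t)$ be the product of the coefficients (\ref{refl}), with $c=|\xi|\cos\theta$, over its collisions between $t'$ and $t$, and let $\tilde A_t$ be the corresponding signed loss. We call $z$ regular if:
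(i) all chords visited during $[-T,T]$ lie on good lines;
(ii) the collisions in $[-T,T]$ satisfy $\sum_j(1+|\ln\cos\theta_j|)\le\sqrt{T\ln k}$;
(iii) no collision occurs within a time $h^{1/4}$ of $\cT\cup\{0\}$;
(iv) $|\tilde A_t-A_t|\le1$ for all $t\in\cT$.
A line crosses the wall a bounded number of times, and the mean of $|\tilde A_t-A_t|$ is $O(wT)$. Markov's inequality therefore bounds the fractions of the shell where these conditions fail by $CwT$, $C\sqrt{T/\ln k}$, $Cmh^{1/4}$ and $CmwT$ respectively. All four tend to zero.

Consider the contraction semigroup $U(t)=e^{-iht\cH/2}$ and the unitary group $U_0(t)=e^{-iht\cH_0/2}$. We claim that for large $k$, regular $z$, and $t'<t$ in $\cT\cup\{0\}$,
\begin{equation}\label{beam}
\big\|U(t-t')U_0(t')g_z-r(t',t)\,U_0(t)g_z\big\|\le h^{1/5}\,.
\end{equation}
To prove this we use Gaussian packets \cite{Hag,Ral}. To each chord, travelled as $x_t=x_0+t\xi$, we attach the exact solution of $ih\partial_tu=-\frac12h^2\nabla^2u$ given by
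\begin{equation}
u=\frac{e^{i\Phi/h}}{\sqrt{\pi h\det Q}}\,,\qquad
\Phi=\Phi_0+\tfrac12|\xi|^2t+\xi\cdot(x-x_t)+\tfrac12(x-x_t)\cdot B(x-x_t)\,.
\end{equation}
Here $\Phi_0$ is real, $B=PQ^{-1}$, $\dot Q=P$ and $\dot P=0$. On the initial chord $Q(0)=1$ and $P=i$. The relations $Q^TP=P^TQ$ and $Q^*P-P^*Q=2i$ are conserved, and they imply $\mathrm{Im}\,B=(QQ^*)^{-1}$ and $\|Q^{-1}\|\le\|P\|$.

Place a collision at $t=0$, in Cartesian coordinates where the wall is $y_2=-\kappa y_1^2/2+O(y_1^3)$ and $\xi=(p,c)$ with $c>0$. On the wall, up to cubic terms in $(t,y_1)$,
\begin{equation}\label{wall}
\Phi=\Phi_0-\tfrac12|\xi|^2t+py_1-\tfrac12c\kappa y_1^2+\tfrac12Y\cdot BY\,,\qquad Y=(y_1-pt,-ct)\,.
\end{equation}
Put $\Sigma=\mathrm{diag}(1,-1)$ and $v=(1,-p/c)^T$, so that $y_1=v\cdot Y$. The reflected packet $u'$, of momentum $\Sigma\xi$, reproduces the nonconstant terms of (\ref{wall}) if
\begin{equation}
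Q'=\Sigma Q\,,\qquad P'=\Sigma\,(P-2c\kappa\,vv^TQ)\,.
\end{equation}
We choose its constant phase so that $u'=-u$ at the point and instant of impact. This step preserves the two conserved relations. It multiplies the norm of $(Q,P)$ by at most $C/\cos\theta$, in either direction of time, while a free flight multiplies it by at most $C$. By (ii), the matrices $Q^{\pm1}$, $P$, $B$, $(\mathrm{Im}\,B)^{-1}$ and their time derivatives of any fixed order are bounded by $h^{-o(1)}$, uniformly in regular $z$.

We cut each packet off smoothly at a distance $h^{1/3}$ from its center, which costs $O(h^\infty)$. We retain it from a time $h^{1/4}$ before its chord begins until a time $h^{1/4}$ after it ends. By (\ref{sep}), its support is outside $\overline\Omega$ when it is switched on or off, and meets the wall only near the two ends of the chord. Now add the packets, each multiplied by the product of the coefficients $r$ met since $t'$. Near a collision, the boundary condition is violated by a bounded multiple of
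\begin{equation}
e=(1-\zeta\,\nu\cdot\nabla\Phi)\,u+r\,(1-\zeta\,\nu\cdot\nabla\Phi')\,u'\,.
\end{equation}
Let $\vartheta=1/200$. On this piece of wall $|x-x_t|\ge c_0w|(t,y_1)|$, so $e=O(h^\infty)$ unless $|(t,y_1)|\le h^{1/2-\vartheta}$. In the remaining region the phases agree to second order, which gives $u'/u=-1+O(h^{1/2-3\vartheta-o(1)})$. The leading terms of $e$ then cancel, because $1-\zeta c=r(1+\zeta c)$. Thus $e=O(h^{-4\vartheta})$, and the same bound holds after applying $h\partial_t$ or $h\partial_s$ up to twice.

Subtract from the sum of packets the function $e(s,t)\chi_0(\dist(x,\partial\Omega)/h)$, where $\chi_0$ is a smooth cutoff equal to 1 near 0. The result satisfies the boundary condition exactly and vanishes near the vertices, so it belongs to the domain of $\cH$. The subtracted term leaves a source $O(h^{-4\vartheta})$ in the evolution equation, on an area $O(h^{3/2-\vartheta})$ and during a time $O(h^{1/2-\vartheta})$. By Duhamel's formula, each collision contributes an error of norm at most
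\begin{equation}
Ch^{-1}\,h^{1/2-\vartheta}\,h^{-4\vartheta}\,h^{3/4-\vartheta/2}=O(h^{0.22})\,.
\end{equation}
There are $o(\ln k)$ collisions, and by (iii) a single packet is present at $t'$ and at $t$. The same construction with $\zeta=0$ identifies these two packets with $U_0(t')g_z$ and $U_0(t)g_z$, to the same accuracy. This proves (\ref{beam}).

Fix one of the intervals $I$, and let $\psi$ be a normalized state in the window with $\gamma\in I$. Let $X$ be the set of regular points at which the event in (\ref{crit}) occurs. It fills a fraction $1-o(1)$ of the shell. We partition it into sets $X_t$ according to the smallest $t\in\cT$ that realizes the event. These sets do not depend on $\psi$. By symmetry, $(\psi,U(t)f)=e^{-iht\cE/2}(\psi,f)$ and $(\psi,U_0(t)f)=(U_0(t)\psi,f)$. Pairing $\psi$ with (\ref{beam}), taken between the times $0$ and $t$, therefore gives
\begin{equation}\label{trans}
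\cB\psi=\mu_t\,\cB U_0(t)\psi+\beta_t\,E_t\psi\quad\text{on }X_t\,,\qquad
|\mu_t(z)|^2=e^{\gamma t-\tilde A_t}\le e^{1-R}\,.
\end{equation}
Here $E_t\psi(z)=1_{X_t}(z)(\psi,e_{z,t})/2\pi h$. For $t>0$, $e_{z,t}$ is the error vector in (\ref{beam}) and $\beta_t=e^{iht\cE/2}$. For $t<0$, it is that error vector divided by $-r(t,0)$, and $\beta_t=1$. By (ii), $\|e_{z,t}\|\le h^{1/5-o(1)}$. Moreover $|\beta_t|\le h^{-o(1)}$, since $\gamma t\le\tilde A_t+1=o(\ln k)$ when $X_t$ is not empty.

The last term of (\ref{trans}) need not be small for a given state. However, $E_t$ does not depend on the state, and $\|E_t\|_2^2\le h^{-8/5-o(1)}$. Hence $E_t=E_t'+E_t''$, where $E_t'$ has rank at most $h^{-9/5-o(1)}$ and $\|E_t''\|\le h^{1/10}$. Let $\mathcal{W}$ be the sum of the ranges of the $E_t'$. As $\|\cB U_0(t)\psi\|=1$, we find
\begin{equation}\label{onX}
\dist(1_X\cB\psi,\mathcal{W})^2\le Cm\,(e^{-R}+h^{1/5-o(1)})\,,\qquad\dim\mathcal{W}=o(wk^2)\,.
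\end{equation}

It remains to treat the rest of phase space. The layer $\{\dist(x,\partial\Omega)\le h^{1/4},\ |\xi|\le h^{-1/10}\}$ has volume $O(h^{1/20})$. The complement $Z$ of the union of this layer and the shell consists of three parts. In the first, $x$ is outside $\Omega$ at a distance greater than $h^{1/4}$, and $|\cB\psi|^2$ has mass $O(h^\infty)$. In the second, $|\xi|>h^{-1/10}$. Extension by zero is bounded on $H^{1/4}$ \cite{Gris}, and $\|\nabla\psi\|\le2k$ by (\ref{form}). Interpolation gives $\int|\xi|^{1/2}|\cB\psi|^2\le C$, so this part has mass $O(h^{1/20})$.

In the third part, $x$ is inside $\Omega$ at a distance greater than $h^{1/4}$ from the wall, and $||\xi|^2-1|>2w$. Up to $O(h^\infty)$, we may replace $\psi$ there by $\chi_1\psi$, where $\chi_1$ rises smoothly from 0 to 1 between the distances $h^{1/4}/4$ and $h^{1/4}/2$ from the wall. Since $\|h^2(\nabla^2+\cE)\chi_1\psi\|\le Ch^{3/4}$, the momentum distribution of $\chi_1\psi$ has mass $O(h^{3/2}/w^2)$ in $||\xi|^2-1|>3w/2$. The $\xi$ marginal of $|\cB\chi_1\psi|^2$ is that distribution, reflected and smoothed by a Gaussian of width $\sqrt h\ll w$. Altogether,
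\begin{equation}\label{onZ}
\|1_Z\cB\psi\|^2\le Ch^{1/20}\,.
\end{equation}

The complement $Z'$ of $X\cup Z$ has volume $o(w)$. The operator $F=\cB^*1_{Z'}\cB$ thus satisfies $0\le F\le1$ and $\mathrm{Tr}\,F\le|Z'|/(2\pi h)^2=o(wk^2)$. Its spectral projector $\Pi_F$ on $[\frac12,1]$ has rank $o(wk^2)$. Let $F'$ be the inverse of $1-F$ on the kernel of $\Pi_F$, extended by zero, so that $\|F'\|\le2$. Then
\begin{equation}
\psi=\Pi_F\psi+F'\cB^*\big(1_X\cB\psi+1_Z\cB\psi\big)\,.
\end{equation}
By (\ref{onX}) and (\ref{onZ}), $\psi$ lies within $\sqrt\eta$ of $\mathrm{Ran}\,\Pi_F+F'\cB^*\mathcal{W}$. Adding the subspaces obtained for the different intervals $I$ completes the proof of (\ref{coll}).

We now verify (\ref{crit}) under the hypotheses of (A). The first step is a standard argument on cocycles \cite{KS}. The flow $(z,y)\mapsto(\varphi_tz,y+S_t(z))$ preserves $d\PP\,dy$. Suppose that it had a nonzero invariant function $f\in L^2$. By ergodicity, $\int|f(z,y)|^2dy$ would be a positive constant, and the lowest median $G(z)$ of $|f(z,y)|^2dy$ would solve (\ref{cob}). So there is no such function. The mean ergodic theorem, applied to the indicator of $|y|\le R$, whose autocorrelation is at least $R\,\PP(|S_t|\le R)$, then gives
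\begin{equation}\label{spread}
\lim_{t\to\infty}\frac1t\int_0^t\PP(|S_\tau|\le R)\,d\tau=0\quad\text{for every }R>0\,.
\end{equation}

Fix an integer $n\ge2$. By (\ref{spread}), there is $\tau>0$ with $\sum_{j=1}^{n}\PP(|S_{j\tau}|\le n+1)\le n^{-2}$. With probability at least $1-1/n$, the numbers $S_\tau(z),\dots,S_{n\tau}(z)$ then differ pairwise by more than $n+1$. When they do, all but one of the $n$ points $\varphi_{i\tau}z$ belong to the set $\{\max_{0<|j|<n}S_{j\tau}>n+1\}$. By invariance of $\PP$, that set has probability at least $1-2/n$. On it, the event in (\ref{crit}) occurs with $R=n$ for the interval $|\gamma-\bar\gamma|\le1/(n\tau)$.

For the two remaining intervals we use the ergodic theorem, $S_t/t\to0$. It provides a time $t_*$ such that $S_{\pm t_*}+t_*/(n\tau)\ge n$ with probability at least $1-1/n$. The time $t_*$ then serves for all smaller $\gamma$, and $-t_*$ for all larger $\gamma$. We have used $m\le2n$ times. Letting $n$ tend to infinity slowly enough with $k$, we obtain (\ref{crit}) with $T=o(\ln k)$ and $me^{-R}\to0$. Statement (A) follows from (\ref{count}) and (\ref{weyl}).

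To prove (B), suppose that two lengths $l<l'$ both give coboundaries, with functions $G_l$ and $G_{l'}$. Collisions with the additional piece of wall occur at the mean rate $\lambda=(l'-l)/(\pi|\Omega|)$. Their mean loss $\bar\ell=\frac12\int\ell\cos\theta\,d\theta$ is positive and independent of $l$ and $l'$. Between two such collisions, $G=G_{l'}-G_l$ decreases along the ray at the constant rate $\lambda\bar\ell$. It therefore spends a time at most $1/(2\lambda)$ in $[-\bar\ell/4,\bar\ell/4]$. Averaging over rays of duration $t$ gives $t\,\PP(|G|\le\bar\ell/4)\le(\lambda t+1)/(2\lambda)$, and $t\to\infty$ yields
\begin{equation}
\PP\big(|G_{l'}-G_l|>\bar\ell/4\big)\ge\tfrac12\,.
\end{equation}
The functions $G_l$ are thus uniformly separated in the metric of convergence in probability. This metric is separable, so there are at most countably many of them, which is (B). The conclusion parallels Schmidt's theorem on intervals of bounded discrepancy \cite{WS}.

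For (C), take a stadium of unit radius centered at the origin, with straight walls of length $L$. We use the following theorem of B\'alint and Gou\"ezel \cite{BG}. Let $f(s,\theta)$ be H\"older continuous, with zero mean for the collision measure, and suppose that the average $\mathcal{I}(f)$ of $f(s,0)$ over the straight walls is not zero. Then the sum of $f$ over $n$ successive collisions, divided by $b_n=\sqrt{n\ln n}$, converges in law to a nondegenerate centered Gaussian. By Eagleson's theorem \cite{Eag}, the limit is the same for any absolutely continuous law of the first collision, in particular for the one induced by $\PP$.

To put $S_t$ in this form we use the ray version of Rellich's identity (compare \cite{BCH}). The quantity $x\cdot\dot x$ grows at unit rate in flight and drops by $\Lambda=2(x\cdot\nu)\cos\theta$ at each collision. Hence, summing over the collisions before $t$,
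\begin{equation}\label{rell}
t=\sum\Lambda+O(1)\,,\qquad \frac{S_t}{\varepsilon}=\sum f_\varepsilon+O(1)\,,\qquad f_\varepsilon=\frac{\ell-\bar\gamma\Lambda}{\varepsilon}\,.
\end{equation}
The mean of $\Lambda$ is the mean free path $\bar\tau=\pi|\Omega|/|\partial\Omega|$, and $f_\varepsilon$ has zero mean. It depends continuously on $\varepsilon\ge0$ in the Lipschitz norm, with $\ell/\varepsilon\to4a\cos\theta$ as $\varepsilon\to0$. If $a$ vanishes on the straight walls, $\mathcal{I}(f_\varepsilon)=-2\bar\gamma/\varepsilon$, which is negative and remains so in the limit $\varepsilon\to0$. If $a\equiv1$,
\begin{equation}
\mathcal{I}(f_0)=4-\frac{2|\partial\Omega|}{|\Omega|}=\frac{4L}{\pi+2L}>0\,,
\end{equation}
and we choose $\varepsilon_0$ so that $\mathcal{I}(f_\varepsilon)>0$ on $[0,\varepsilon_0]$.

It suffices to treat subsequences along which $\varepsilon(k)$ has a limit $\varepsilon_*$. Every Lipschitz function of zero mean is a difference of two such functions with $\mathcal{I}\ne0$, so its sums divided by $b_n$ are bounded in probability. By the Banach--Steinhaus theorem, these normalized sums are equicontinuous as linear maps from the Lipschitz norm to convergence in probability. Replacing $f_\varepsilon$ by $f_{\varepsilon_*}$ therefore does not change the limit law. Next, since $\Lambda\ge0$ and the sums of $\Lambda-\bar\tau$ are $O(b_n)$ in probability, (\ref{rell}) shows that the number of collisions before $t$ is $t/\bar\tau+O(b_t)$ in probability. By the ergodic theorem for $f_{\varepsilon_*}$ and the uniform convergence of $f_\varepsilon$, the $O(b_t)$ extra or missing collisions contribute $o(b_t)$ to $\sum f_\varepsilon$. Consequently there is $\sigma>0$ such that, for any $T=T(k)\to\infty$ and fixed $u\ne0$,
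\begin{equation}\label{clt}
S_{uT}/b\ \longrightarrow\ \mathcal{N}(0,|u|)\quad\text{in law}\,,\qquad b=\sigma\varepsilon\sqrt{T\ln T}\,.
\end{equation}
Negative $u$ are included because $S_{-t}=-S_t\circ\varphi_{-t}$.

We need to deduce from (\ref{clt}) that almost every ray makes a large positive excursion. Let $R=o(b)$, fix $n$, and let $\mathcal{D}$ be the set where $S_{jT/n}<R$ for all $j=1,\dots,n$. Put $W_i=S_{iT/n}(z)/b$ for $0\le i\le n$, and mark the indices $i$ for which $\varphi_{iT/n}z\in\mathcal{D}$. The mean number of marks is $(n+1)\PP(\mathcal{D})$. From one mark to the next, $W$ increases by less than $R/b=o(1)$. For large $k$, each such step is therefore of one of three kinds.

First, the step may span more than $n^{1/8}$ indices. There are at most $n^{7/8}$ such steps. Second, it may be shorter, with $W$ changing by at most $n^{-3/4}$ in modulus. By (\ref{clt}) and the invariance of $\PP$, the mean number of pairs of indices with these properties is at most $Cn\cdot n^{1/8}\cdot n^{-3/4}\sqrt n+o(1)=Cn^{7/8}+o(1)$. Third, $W$ may decrease by more than $n^{-3/4}$. Adding up all the steps shows that this happens at most $n^{3/4}(2\max|W_i|+o(1))$ times, and by (\ref{clt}) $\max|W_i|\le n^{1/8}$ except with probability $2ne^{-n^{1/4}/2}+o(1)$. The three bounds together give
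\begin{equation}\label{exc}
\limsup_{k\to\infty}\PP(\mathcal{D})\le Cn^{-1/8}\,.
\end{equation}
The same argument applies to negative times.

We now take $\cT=\{jT/n:0<|j|\le n\}$ and let $n$ tend slowly to infinity. We have $A_t-\gamma t\ge S_t$ both when $\gamma\le\bar\gamma$, $t>0$ and when $\gamma\ge\bar\gamma$, $t<0$. Thus (\ref{exc}) gives (\ref{crit}) with these two intervals. Given $R_k$ as in (C), put $\alpha=R_k/(\varepsilon\sqrt{\ln k\ln\ln k})$, which tends to zero, and choose $T=\alpha\ln k$ and $R=3R_k$. Then $T\ge(\ln k)^{1/3}$ for large $k$, so that $R/b\le C\sqrt\alpha\to0$. We may also require $m=2n\le\min(\ln k,e^{R_k})$. In (\ref{count}) we then have $2\eta\le e^{-R_k}$ for large $k$, and (\ref{rate}) follows from (\ref{q}).

In conclusion, the complexness of the resonance states of an ergodic cavity with Ohmic walls has a universal high-frequency limit, which we have obtained from the wave equation alone. Unless the losses along rays form a coboundary, almost all states have real and imaginary parts of asymptotically equal weight. The reason is (\ref{coll}): the fluctuations of the losses drive all $N_k$ states towards a common subspace of dimension $o(N_k)$, which is compatible with biorthogonality only if their rigidities vanish. Our argument follows rays for logarithmic times only. It therefore does not reach the regime $\varepsilon^2M\ll1$, where the distribution tested in \cite{PLM} still rests on the random matrix hypothesis. Nor do we expect the rate (\ref{rate}) to be optimal, since random matrix theory suggests Petermann factors that grow as a power of $k$ \cite{SFPB,AFS}.

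\begin{thebibliography}{99}
\bibitem{FS26} Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{LW} O. I. Lobkis and R. L. Weaver, J. Acoust. Soc. Am. \textbf{108}, 1480 (2000).
\bibitem{BLM} J. Barth\'elemy, O. Legrand, and F. Mortessagne, Europhys. Lett. \textbf{70}, 162 (2005).
\bibitem{SLM} D. V. Savin, O. Legrand, and F. Mortessagne, Europhys. Lett. \textbf{76}, 774 (2006).
\bibitem{PSLM} C. Poli, D. V. Savin, O. Legrand, and F. Mortessagne, Phys. Rev. E \textbf{80}, 046203 (2009).
\bibitem{PLM} C. Poli, O. Legrand, and F. Mortessagne, arXiv:1008.3878.
\bibitem{SFPB} H. Schomerus, K. M. Frahm, M. Patra, and C. W. J. Beenakker, Physica A \textbf{278}, 469 (2000).
\bibitem{FO} Y. V. Fyodorov and M. Osman, arXiv:2105.03665.
\bibitem{AFS} G. Akemann, Y. V. Fyodorov, and D. V. Savin, arXiv:2511.21643.
\bibitem{Sj} J. Sj\"ostrand, Publ. Res. Inst. Math. Sci. \textbf{36}, 573 (2000).
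\bibitem{An} N. Anantharaman, Geom. Funct. Anal. \textbf{20}, 593 (2010).
\bibitem{NS} S. Nonnenmacher and E. Schenck, Phys. Rev. E \textbf{78}, 045202(R) (2008).
\bibitem{KNPS} J. P. Keating, M. Novaes, S. D. Prado, and M. Sieber, Phys. Rev. Lett. \textbf{97}, 150406 (2006).
\bibitem{NR} S. Nonnenmacher and M. Rubin, Nonlinearity \textbf{20}, 1387 (2007).
\bibitem{CABK} K. Clau\ss, E. G. Altmann, A. B\"acker, and R. Ketzmerick, arXiv:1907.12870.
\bibitem{KLS} R. Ketzmerick, F. Lorenz, and J. R. Schmidt, arXiv:2408.17088; F. Lorenz, J. M\"oseritz-Schmidt, and R. Ketzmerick, arXiv:2507.10431.
\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), Theorem 4.1.
\bibitem{Kahan} W. Kahan, Proc. Amer. Math. Soc. \textbf{48}, 11 (1975).
\bibitem{Courant} R. Courant, Math. Z. \textbf{7}, 1 (1920); Yu. Netrusov and Yu. Safarov, Commun. Math. Phys. \textbf{253}, 481 (2005).
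\bibitem{Hag} G. A. Hagedorn, Commun. Math. Phys. \textbf{71}, 77 (1980).
\bibitem{Ral} J. Ralston, in \textit{Studies in Partial Differential Equations}, MAA Stud. Math. \textbf{23}, 206 (1982).
\bibitem{Gris} P. Grisvard, \textit{Elliptic Problems in Nonsmooth Domains} (Pitman, 1985), Sec. 1.4.
\bibitem{KS} K. Schmidt, \textit{Cocycles on Ergodic Transformation Groups} (Macmillan of India, 1977).
\bibitem{WS} W. M. Schmidt, Compositio Math. \textbf{24}, 63 (1972).
\bibitem{BG} P. B\'alint and S. Gou\"ezel, Commun. Math. Phys. \textbf{263}, 461 (2006).
\bibitem{Eag} G. K. Eagleson, Teor. Veroyatnost. i Primenen. \textbf{21}, 653 (1976).
\bibitem{BCH} A. Barnett, D. Cohen, and E. J. Heller, Phys. Rev. Lett. \textbf{85}, 1412 (2000).
\end{thebibliography}

\end{document}
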